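\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\proj}{proj}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}

\begin{document}

\title{Tameness of $g$-vector fans is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
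We prove that no algorithm decides whether a finite-dimensional algebra is
$g$-tame, that is, has a dense $g$-vector fan. The same holds for
$E$-tameness, and both statements remain true for algebras of one fixed
dimension with two simple modules. More precisely, every recursively
enumerable set of integers is the non-tame locus of a one-parameter family of
such algebras.

It follows that neither property is open in families. It is also undecidable
whether the phases of stable objects for a Bridgeland stability condition of
rank two are dense in an arc.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the problem of determining which
finite-dimensional algebras are $g$-tame. These are the algebras for which
the walls in the space of stability parameters are nowhere dense. They play
the role of tame algebras in $\tau$-tilting theory.

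The problem has been solved for several classes of algebras by explicit
combinatorial criteria. We show that no effective criterion exists in general:
already for algebras with two simple modules, the problem contains Hilbert's
tenth problem.

The same construction determines the behaviour of $g$-tameness in some
families, and produces Bridgeland stability conditions whose phases accumulate
to any prescribed finite order.

\subsection{The $g$-vector fan}
Let $A$ be a finite-dimensional algebra over an algebraically closed field.
Every $\theta\in K_0(\proj A)$ can be written uniquely as $[P^0]-[P^{-1}]$,
where the projective modules $P^0,P^{-1}$ have no common summand. A
\emph{presentation of weight $\theta$} is a map $x\colon P^{-1}\to P^0$,
considered as a complex in degrees $-1,0$. Following \cite{DF}, put
\[ E(x,x')=\Hom_{K^b(\proj A)}(x,x'[1]). \]
A two-term complex with $E(x,x)=0$ is called presilting. The classes of its
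indecomposable summands span a cone in $K_0(\proj A)_\R$, and these cones form
the \emph{$g$-vector fan} of $A$, see \cite{AIR, DIJ}.

\begin{Def}[\cite{AY, AI, DF}]
The algebra $A$ is called
\begin{enumerate}[label={(\alph*)}]
\item \emph{$g$-tame} if its $g$-vector fan is dense in $K_0(\proj A)_\R$, and
\item \emph{$E$-tame} if for every $\theta\in K_0(\proj A)$ there are
presentations $x,x'$ of weight $\theta$ with $E(x,x')=0$.
\end{enumerate}
\end{Def}

\subsection{Known classifications}
The following are the main cases in which these properties are understood.
\begin{itemize}
\item Algebras of finite or tame representation type have both properties, by
\cite{PY, GLS}. For complete special biserial algebras, see \cite{AY}.
\item The path algebra of a connected acyclic quiver is $g$-tame exactly when
the quiver is Dynkin or Euclidean. Concealed algebras and incidence algebras
are studied in \cite{BGR}, and Jacobian algebras in \cite{Yur, HY}.
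\item For algebras with two simple modules, Aoki, Higashitani, Iyama, Kase and
Mizuno \cite{AHIKM} determined all finite $g$-vector fans. They also
constructed algebras whose mutation graph has any given finite number of
components.
\end{itemize}
The last of these works is the closest to ours. Its constructions change a fan
by one ray, or one gluing, at a time. Here we modify infinitely many cones at
once, in a way that depends on the index of the cone.

\subsection{Families of algebras}
Finite representation type is an open condition \cite{Gab}, and a degeneration
of a wild algebra is wild \cite{Gei}. Han asked whether tame representation
type is open, and showed that this would follow if wildness could always be
detected in a rank bounded in terms of $\dim A$ \cite{Han}; see also
\cite{Kas}. We answer the analogous questions for $g$-tameness and
$E$-tameness in the negative. Our examples have wild representation type, and
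say nothing about Han's original question.

\subsection{Results}
The central statement is Theorem \ref{thm:main}. To any system of polynomial
equations, possibly depending on parameters, it assigns a family of algebras
with two simple modules. A member of the family is $g$-tame if and only if it
is $E$-tame, if and only if the corresponding system has \emph{no integer
solution}.

Together with Matiyasevich's theorem, this gives Corollary
\ref{cor:undecidable}: for every recursively enumerable set $D\subset\Z$ there
is a family $A_t$, with structure constants in $\Q[t]$, that is $g$-tame
exactly for $t\in\CC\setminus D$, and likewise for $E$-tameness. Hence both
properties are undecidable.

In section \ref{sect:examples} we give a family of $35$-dimensional algebras
that is $g$-tame exactly for $t\notin\Z$. We also give an algebra over
$\Z[\frac12]$ that is $g$-tame in characteristic zero and in no odd
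characteristic.

\subsection{Phases of stable objects}
Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} studied the set of
phases of stable objects as a measure of the complexity of a triangulated
category. For Dynkin quivers it is finite, and for Euclidean quivers it has at
most two limit points on the circle. For all other connected acyclic quivers it
is dense in an arc for suitable stability conditions. In section
\ref{sect:phases} we show that for general algebras density in an arc is
undecidable, and that limit points of every finite order occur.

\subsection{The construction}
The $g$-vector fan of the Kronecker algebra has infinitely many cones, which
correspond to the pairs of line bundles $\OO(d-1),\OO(d)$ on $\PP^1$. Suppose
we are given a family of algebras with two simple modules that depends on a
parameter $\lambda$. We thicken the Kronecker algebra so that the cone with
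index $d=2n+1$ is replaced by a quadrant of the fan of the member $\lambda=n$.
This turns a parameter into a quantifier over $\Z$. The new algebra again has
two simple modules, so the step can be repeated.

The integer $d$ enters the linear algebra as the Atiyah class of $\OO(d)$
\cite{Ati}. A similar passage from a discrete invariant to a scalar underlies
the trace condition for deformed preprojective algebras \cite{CBH}. Our
thickening is given by a sheaf bimodule in the sense of Van den Bergh
\cite{VdB}, and we analyze it by the usual method for matrix problems,
normalizing one layer and letting its stabilizer act on the next (cf.\
\cite{Dro}). No results from these last three papers are needed.

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic different
from $2$, and $C$ is a commutative noetherian ring containing $\frac12$.
A \emph{point} of $C$ is a homomorphism $t\colon C\to k$, and a subscript $t$
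denotes base change along it. We write $M^{a\times b}$ for the space of
$a\times b$ matrices with entries in $M$, and $\N=\{0,1,2,\dots\}$.

\section{Bimodule problems}

\subsection{Example: Kronecker complexes}\label{sect:Kronecker}
We begin with the classical case, which will be the top layer of our
construction. A \emph{Kronecker complex} of size $(a,b)$ is a complex
\[ T=\bigl[\OO(-1)^b\xrightarrow{\ \delta\ }\OO^a\bigr] \]
on $\PP^1_k$ in degrees $-1,0$. There are no extensions between $\OO$ and
$\OO(-1)$, and no maps $\OO\to\OO(-1)$. So for a second such complex $T'$, the
kernel and cokernel of
\begin{equation}\label{eq:d0}
\partial_0\colon k^{a'\times a}\oplus k^{b'\times b}\to
\Hom(\OO(-1)^b,\OO^{a'}),\qquad (r,s)\mapsto r\delta-\delta's
\end{equation}
are the groups $\Hom(T,T')$ and $\Ext^1(T,T')$ in $D^b(\PP^1)$. If
$\Ext^1(T,T)=0$, then the orbit of $\delta$ under $\GL_a(k)\times\GL_b(k)$ is
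open.

The standard exact sequences
\begin{equation}\label{eq:standard}
\begin{aligned}
&0\to\OO(-1)^l\to\OO^{l+1}\to\OO(l)\to0 &&(l\ge0),\\
&0\to\OO(l)\to\OO(-1)^{-l}\to\OO^{-l-1}\to0 &&(l<0)
\end{aligned}
\end{equation}
define Kronecker complexes $T_l$ of size $v_l=(|l+1|,|l|)$. They are isomorphic
in $D^b(\PP^1)$ to $\OO(l)$ and $\OO(l)[1]$, respectively. For an integer
$d\neq0$ let
\[ \iota_d\colon\R^2\to\R^2,\qquad \iota_d(u,w)=u\,v_{d-1}+w\,v_d, \]
and let $\Delta_d=\iota_d(\R_{\ge0}^2)$. Then $\iota_d\in\GL_2(\Z)$. The cones
$\Delta_d$ have disjoint interiors, and they cover the quadrant $\R^2_{\ge0}$
except for the open diagonal ray. For $u,w\in\N$, the complex
$T=T_{d-1}^{u}\oplus T_d^{w}$ has size $\iota_d(u,w)$ and satisfies
$\Ext^1(T,T)=0$.

\subsection{Rigid and tame weights}
We call a $C$-algebra \emph{split local} if it is a finitely generated
$C$-module of the form $C\oplus\mathfrak m$, with $\mathfrak m$ a nilpotent
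ideal. It need not be commutative.

\begin{Def}
A \emph{bimodule problem} over $C$ is a triple $\MM=(R,S,M)$, where $R,S$ are
split local $C$-algebras, and $M$ is an $R$-$S$-bimodule that is central and
finitely generated over $C$. Its algebra is
\[ A(\MM)=\begin{pmatrix}R&M\\0&S\end{pmatrix}. \]
We say that $\MM$ is \emph{free} if $R$, $S$ and $M$ are free $C$-modules.
\end{Def}

Now let $C=k$. For $x\in M^{a\times b}$ and $x'\in M^{a'\times b'}$ put
\begin{equation}\label{eq:E}
E(x,x')=\coker\bigl(R^{a'\times a}\oplus S^{b'\times b}\to M^{a'\times b},\quad
(r,s)\mapsto rx-x's\bigr).
\end{equation}
Its dimension is upper semicontinuous in $(x,x')$. It does not change if $x$ is
moved by $\GL_a(R)\times\GL_b(S)$, and similarly for $x'$. We call a weight
$(a,b)\in\N^2$ \emph{rigid} if $E(x,x)=0$ for some $x\in M^{a\times b}$, and
\emph{tame} if $E(x,x')=0$ for some $x,x'\in M^{a\times b}$.

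\begin{Lem}\label{lem:translate}
The algebra $A=A(\MM)$ has two simple modules. It is $E$-tame if and only if
all weights in $\N^2$ are tame. It is $g$-tame if and only if the rays through
rigid weights are dense in $\R^2_{\ge0}$.
\end{Lem}

\begin{proof}
The rows $P_1,P_2$ of $A$ are the indecomposable projective right modules.
They have endomorphism rings $R$ and $S$, and $\Hom(P_2,P_1)=M$. Thus the
presentations of weight $a[P_1]-b[P_2]$ are the matrices in $M^{a\times b}$,
and \eqref{eq:E} is the space $E(x,x')$ of the introduction. Since
$\Hom(P_1,P_2)=0$, each weight in the other three quadrants has a single
presentation, and it is presilting. This proves the claim about $E$-tameness.

By \cite{AIR}, the classes of the indecomposable summands of a two-term
presilting complex are part of a basis of $K_0(\proj A)$, and the two terms of
its minimal representative have no common summand. Hence a lattice point lies
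in the $g$-vector fan if and only if it has a presentation with $E(x,x)=0$. As
the cones of the fan are rational, the last claim follows.
\end{proof}

We call $\MM$ $g$-tame or $E$-tame if $A(\MM)$ is. Three cases will be used.
If $M=0$, all weights are rigid. The problem $(k,k,k^2)$ is that of section
\ref{sect:Kronecker}, and is both $g$-tame and $E$-tame. For $(k,k,k^3)$ we have
\[ \dim E(x,x')\ge 3ab-a^2-b^2 \]
for all $x,x'$ of size $(a,b)$. The right-hand side is positive on an open cone
around the diagonal, so this problem is neither $g$-tame nor $E$-tame.

\section{An exact functor on vector bundles}

In this section we work with vector bundles on $\PP^1=\PP^1_C$, with affine
coordinate $z$ and relative canonical bundle $\omega$.

\subsection{Two functorial extensions}
The first extension records the degree of a line bundle. Let $JF$ be the bundle
of first-order jets of a vector bundle $F$. It is a $C$-linear functor of $F$,
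and sits in a functorial exact sequence
\[ 0\to F\otimes\omega\to JF\to F\to0. \]
For $F=\OO(d)$, the class of this extension in $H^1(\omega)$ is $d\cdot c$,
where the class $c$ obtained for $d=1$ generates $H^1(\omega)\cong C$
\cite{Ati}. The bundle $J'F=F(-1)\otimes J\OO(1)$ is also a functorial extension
of $F$ by $F\otimes\omega$, and its class is $c$ for every $F=\OO(d)$. Thus the
fibre product $QF=JF\times_FJ'F$ is a functorial extension
\begin{equation}\label{eq:Q}
0\to(F\otimes\omega)^2\to QF\to F\to0,
\end{equation}
whose class for $F=\OO(d)$ is $(dc,c)$.

The second extension records the parity of the degree. Let $\sigma$ be the
involution $z\mapsto-z$. At its fixed points $0$ and $\infty$, the fibres of
$\sigma^*F$ and $F$ are canonically identified. Put
\[ \Pi F=\bigl\{(s,s')\in F\oplus\sigma^*F \bigm|
s(0)=s'(0),\ s(\infty)=-s'(\infty)\bigr\}. \]
Identifying $\OO(-0-\infty)$ with $\omega$ by means of $dz/z$, we get a
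functorial extension
\begin{equation}\label{eq:Pi}
0\to F\otimes\omega\to\Pi F\to\sigma^*F\to0.
\end{equation}

\begin{Lem}\label{lem:parity}
Let $C=k$ and $F=\OO(d)$. The connecting map
$\Hom(F,\sigma^*F)\to\Ext^1(F,F\otimes\omega)$ of \eqref{eq:Pi} is zero if $d$
is odd, and an isomorphism if $d$ is even.
\end{Lem}

\begin{proof}
Both spaces are one-dimensional. Lifting $\sigma$ to the matrix
$\mathrm{diag}(1,-1)$, we see that an isomorphism $\beta\colon F\to\sigma^*F$
acts on the fibres at the fixed points by non-zero scalars with
$\beta(\infty)=(-1)^d\beta(0)$. It lifts to $\Pi F$ if and only if there is
$\alpha\in\End(F)=k$ with $\alpha=\beta(0)=-\beta(\infty)$. This happens exactly
for odd $d$.
\end{proof}

\subsection{The functor of a pencil}

\begin{Def}
A \emph{pencil} over $C$ consists of a split local $C$-algebra $\Lambda$ and two
homomorphisms $f,g\colon U\to V$ of $C$-central $\Lambda$-bimodules, where
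$\Lambda$, $U$ and $V$ are free $C$-modules of finite rank. For $d\in\Z$ we define
the $\Lambda$-bimodule
\[ N_d=\begin{cases}\coker(f-ng)&\text{if }d=2n+1,\\
0&\text{if $d$ is even.}\end{cases} \]
\end{Def}

By \eqref{eq:Q} and \eqref{eq:Pi}, the bundle $(U\otimes QF)\oplus(V\otimes\Pi F)$
contains $(U\oplus U\oplus V)\otimes F\otimes\omega$. Let $\Psi F$ be its pushout
along the bimodule map
\[ \bigl(-\tfrac12g,\ f+\tfrac12g,\ \mathrm{id}\bigr)\colon U\oplus U\oplus V\to V. \]
We obtain a functorial exact sequence
\begin{equation}\label{eq:Psi}
0\to V\otimes F\otimes\omega\to\Psi F\to(U\otimes F)\oplus(V\otimes\sigma^*F)\to0
\end{equation}
of vector bundles with commuting left and right actions of $\Lambda$. The outer
terms are exact in $F$, hence so is $\Psi$. The functor we need is
\[ \Phi F=\Psi\bigl(F(1)\bigr). \]
Its formation commutes with base change in $C$.

\begin{Lem}\label{lem:Ext}
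Let $C=k$. Then $\Ext^1(\OO(d),\Phi\OO(l))=0$ for $l\ge d$, and there is an
isomorphism of $\Lambda$-bimodules
\[ \Ext^1\bigl(\OO(d),\Phi\OO(d-1)\bigr)\cong N_d. \]
In particular, $\Ext^1(\OO(i),\Phi\OO(j))=0$ for all $i,j\in\{-1,0\}$.
\end{Lem}

\begin{proof}
By \eqref{eq:Psi}, the bundle $\Phi\OO(l)$ is an extension of copies of
$\OO(l+1)$ by copies of $\OO(l-1)$. This gives the vanishing for $l\ge d$.

For $l=d-1$, apply $\Hom(F,-)$ to \eqref{eq:Psi} with $F=\OO(d)$. As
$\Ext^1(F,F)=\Ext^1(F,\sigma^*F)=0$, the group in question is the cokernel of
the connecting map $U\oplus V\to V$. On $U$ this map is
\[ -\tfrac d2g+f+\tfrac12g=f-\tfrac{d-1}2g. \]
On $V$ it is a scalar, which by Lemma \ref{lem:parity} vanishes exactly for odd
$d$. So the cokernel is $N_d$. In the last assertion, the only case with $j<i$
is $(i,j)=(0,-1)$, which gives $N_0=0$.
\end{proof}

The last assertion is the reason for including the parity extension. It allows
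us to have $N_0=0$ while $N_d\neq0$ for infinitely many $d$.

\section{Inserting a pencil into the Kronecker fan}

\subsection{The bimodule problem of a pencil}\label{sect:construction}
Given a pencil over $C$, let $\BB$ be the $C$-linear category whose objects are
the vector bundles on $\PP^1_C$, with
\[ \BB(F,G)=\bigl(\Lambda\otimes\Hom(F,G)\bigr)\oplus\Hom(F,\Phi G). \]
Elements of the first summand are composed in the obvious way. The second
summand is an ideal of square zero, on which the first acts by
\[ (\alpha\otimes h)\circ\nu=\alpha\cdot(\Phi(h)\circ\nu),\qquad
\nu\circ(\alpha\otimes h)=(\nu\circ h)\cdot\alpha. \]
Here the dots denote the two actions of $\Lambda$ on the values of $\Phi$. They
commute with each other and with all maps $\Phi(h)$, so composition is
associative. Define
\[ \MM^\sharp=(R^\sharp,S^\sharp,M^\sharp)
=\bigl(\BB(\OO,\OO),\ \BB(\OO(-1),\OO(-1)),\ \BB(\OO(-1),\OO)\bigr). \]
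The algebras $R^\sharp,S^\sharp$ are square-zero extensions of $\Lambda$, and so
are split local.

The three groups $\Hom(\OO(i),\Phi\OO(j))$ occurring here have $j\ge i$. By
\eqref{eq:Psi}, each is the module of sections of an extension of sums of
line bundles $\OO(e)$ with $e\ge-1$. They are therefore free $C$-modules that
commute with base change. So \emph{$\MM^\sharp$ is a free bimodule problem, and
its formation commutes with base change}. The ranks are
\begin{equation}\label{eq:ranks}
\begin{aligned}
\rk R^\sharp=\rk S^\sharp&=\rk\Lambda+2\rk U+2\rk V,\\
\rk M^\sharp&=2\rk\Lambda+3\rk U+4\rk V.
\end{aligned}
\end{equation}

\begin{Thm}\label{thm:insert}
Consider a pencil over $k$.
\begin{enumerate}[label={(\alph*)}]
\item\label{it:cone} Let $d\ne0$ and $(u,w)\in\N^2$. The weight $\iota_d(u,w)$ is
rigid (resp.\ tame) for $\MM^\sharp$ if and only if $(u,w)$ is rigid (resp.\
tame) for $(\Lambda,\Lambda,N_d)$.
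\item\label{it:diag} For $a>0$, the weight $(a,a)$ is tame but not rigid for
$\MM^\sharp$.
\item\label{it:all} The problem $\MM^\sharp$ is $g$-tame (resp.\ $E$-tame) if and
only if $(\Lambda,\Lambda,\coker(f-ng))$ is $g$-tame (resp.\ $E$-tame) for every
$n\in\Z$.
\end{enumerate}
\end{Thm}

Part \ref{it:all} follows from \ref{it:cone} and \ref{it:diag} by Lemma
\ref{lem:translate}. Indeed, the cones $\Delta_d$ cover the quadrant away from
the diagonal, and for even $d$ all weights of $(\Lambda,\Lambda,N_d)$ are rigid.
The rest of this section contains the proof of \ref{it:cone} and \ref{it:diag}.

\subsection{An exact sequence}
A matrix $x\in(M^\sharp)^{a\times b}$ is a morphism $\OO(-1)^b\to\OO^a$ in $\BB$.
Write it as $x=\tilde\delta+\nu$, with
\[ \tilde\delta\in\Lambda\otimes\Hom(\OO(-1)^b,\OO^a),\qquad
\nu\in\Hom(\OO(-1)^b,\Phi\OO^a). \]
The reduction $\delta$ of $\tilde\delta$ modulo the radical $\mathfrak m$ of
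$\Lambda$ defines a Kronecker complex $T$. We say that $x$ lies over $T$, and
that it is \emph{normalized} if $\tilde\delta=1\otimes\delta$.

For Kronecker complexes $T,T'$, apply $\Phi$ termwise and let
\[ B(T,T')=\Hom_{K^b(\PP^1)}\bigl(T,\Phi T'[1]\bigr). \]
Explicitly, this is the quotient of $\Hom(\OO(-1)^b,\Phi\OO^{a'})$ by the maps
$\rho\circ\delta-\Phi(\delta')\circ\rho'$, where
$\rho\colon\OO^a\to\Phi\OO^{a'}$ and $\rho'\colon\OO(-1)^b\to\Phi\OO(-1)^{b'}$.
It is an additive bifunctor with values in $\Lambda$-bimodules. The component
$\nu$ of a normalized matrix over $T$ has a class $\bar\nu\in B(T,T)$, and every
class occurs. By the last assertion of Lemma \ref{lem:Ext}, there are no higher
extensions between the terms of $T$ and those of $\Phi T'$. Hence
\begin{equation}\label{eq:B}
B(T,T')=\Hom_{D^b(\PP^1)}\bigl(T,\Phi T'[1]\bigr).
\end{equation}

\begin{Lem}\label{lem:sequence}
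Let $x,x'$ be normalized matrices over $T,T'$, with classes $\bar\nu,\bar\nu'$.
There is an exact sequence
\[ \Lambda\otimes\Hom(T,T')\to B(T,T')\to E(x,x')\to\Lambda\otimes\Ext^1(T,T')\to0, \]
in which the first map is $h\mapsto h\bar\nu-\bar\nu'h$.
\end{Lem}

\begin{proof}
The map $(r,s)\mapsto rx-x's$ of \eqref{eq:E} preserves the square-zero ideal of
$\BB$. On the ideal its cokernel is $B(T,T')$. On the quotient it is
$\Lambda\otimes\partial_0$, with $\partial_0$ as in \eqref{eq:d0}. Now apply the
snake lemma. The connecting map sends an element $h=(r,s)$ of the kernel of
$\Lambda\otimes\partial_0$ to the class of $r\nu-\nu's$.
\end{proof}

\begin{Lem}\label{lem:normalize}
If $\Ext^1(T,T)=0$, then every matrix over $T$ can be normalized by the action
of $\GL_a(\Lambda)\times\GL_b(\Lambda)$.
\end{Lem}

\begin{proof}
Suppose that $\tilde\delta\equiv\delta$ modulo $\mathfrak m^j$ for some $j\ge1$.
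Since $\partial_0$ is surjective, we can write
$\tilde\delta-\delta=r\delta-\delta s$, where the matrices $r,s$ have entries in
$\mathfrak m^j$. Then $(1-r)\tilde\delta(1+s)\equiv\delta$ modulo
$\mathfrak m^{j+1}$. We conclude by induction, as $\mathfrak m$ is nilpotent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:insert}}\label{sect:proof}

\subsubsection*{Part \ref{it:cone}}
Let $T=T_{d-1}^u\oplus T_d^w$, of size $(a,b)=\iota_d(u,w)$. The functor $\Phi$
preserves the exact sequences \eqref{eq:standard}. Since $d\ne0$, the complexes
$T_{d-1}$ and $T_d$ are line bundles placed in the same degree. So \eqref{eq:B}
gives
\[ B(T_l,T_{l'})=\Ext^1\bigl(\OO(l),\Phi\OO(l')\bigr)
\quad\text{for } l,l'\in\{d-1,d\}. \]
By Lemma \ref{lem:Ext}, we have $B(T_d,T_{d-1})=N_d$, and the other three groups
vanish. Therefore
\[ B(T,T)=N_d^{u\times w}. \]

The algebra $\End(T)$ consists of the diagonal blocks $k^{u\times u}$ and
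$k^{w\times w}$, and the block $\Hom(T_{d-1},T_d)^{w\times u}$. The last block
acts as zero on $B(T,T)$ from either side, because the products have entries in
$B(T_d,T_d)=0$ or $B(T_{d-1},T_{d-1})=0$. The two diagonal blocks act by left
and by right matrix multiplication, respectively. As $\Ext^1(T,T)=0$, Lemma
\ref{lem:sequence} shows that for normalized matrices $x,x'$ over $T$,
\begin{equation}\label{eq:compare}
E(x,x')\cong N_d^{u\times w}\big/
\bigl(\Lambda^{u\times u}\,\bar\nu+\bar\nu'\,\Lambda^{w\times w}\bigr)
=E(\bar\nu,\bar\nu').
\end{equation}
The right-hand side is formed in the problem $(\Lambda,\Lambda,N_d)$. Since
$\bar\nu$ and $\bar\nu'$ can be chosen freely, this proves that $(a,b)$ is rigid
(resp.\ tame) if $(u,w)$ is.

Conversely, the matrices of size $(a,b)$ that lie over a complex isomorphic to
$T$ form a dense open set. If $(a,b)$ is rigid, then by semicontinuity this set
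contains a matrix $x$ with $E(x,x)=0$. After a change of basis $x$ lies over
$T$, and by Lemma \ref{lem:normalize} we may take it to be normalized. Then
\eqref{eq:compare} shows that $(u,w)$ is rigid. For a tame weight, apply the same
argument to a pair $(x,x')$, normalizing the two matrices separately.

\subsubsection*{Part \ref{it:diag}}
Let $T$ and $T'$ be the Kronecker complexes of size $(a,a)$ that resolve the
torsion sheaves $\OO_0^a$ and $\OO_\infty^a$. By \eqref{eq:Psi}, and since
$\sigma$ fixes $\infty$, the complex $\Phi T'$ is exact away from $\infty$. Hence
$\Ext^1(T,T')=0$, and $B(T,T')=0$ by \eqref{eq:B}. Lemma \ref{lem:sequence} gives
$E(x,x')=0$ for any normalized matrices over $T$ and $T'$. So $(a,a)$ is tame.

Finally, let $x$ be any matrix of size $(a,a)$, lying over a complex $T$. Then
$E(x,x)$ surjects onto $\Ext^1(T,T)$. The source and target of \eqref{eq:d0}
both have dimension $2a^2$, and its kernel contains the identity. So
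$\Ext^1(T,T)\ne0$, and $(a,a)$ is not rigid. \qed

\section{Diophantine equations}

\subsection{Elimination of a variable}
For a point $t$ of $C$ and $n\in\Z$, we write $(t,n)$ for the point of
$C[\lambda]$ that extends $t$ and sends $\lambda$ to the image of $n$ in $k$. The
same notation is used for several variables.

\begin{Prop}\label{prop:eliminate}
Let $\MM$ be a bimodule problem over $C[\lambda]$. There is a free bimodule
problem $\MM^\sharp$ over $C$ with the following properties, for every point $t$
of $C$.
\begin{enumerate}[label={(\alph*)}]
\item The map $\iota_{2n+1}$ identifies the rigid (resp.\ tame) weights of
$\MM_{(t,n)}$ with the rigid (resp.\ tame) weights of $\MM^\sharp_t$ in
$\Delta_{2n+1}$.
\item The problem $\MM^\sharp_t$ is $g$-tame (resp.\ $E$-tame) if and only if
$\MM_{(t,n)}$ is $g$-tame (resp.\ $E$-tame) for all $n\in\Z$.
\end{enumerate}
\end{Prop}

\begin{proof}
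Let $\MM=(R,S,M)$. We first make the two algebras equal and independent of
$\lambda$. For $e$ and $L$ large, the truncated free algebra
\[ \Lambda=C\langle y_1,\dots,y_e\rangle/(y_1,\dots,y_e)^L \]
admits surjections of $C[\lambda]$-algebras $\Lambda[\lambda]\to R$ and
$\Lambda[\lambda]\to S$. They make $M$ into a $\Lambda[\lambda]$-bimodule.
Replacing $R$ and $S$ by $\Lambda[\lambda]$ does not change the image of the map
in \eqref{eq:E} at any point. So it does not change the rigid or the tame
weights.

Next we make the dependence of $M$ on $\lambda$ linear. Let
$\Gamma=\Lambda\otimes_C\Lambda^{\mathrm{op}}$. As $M$ is a finitely generated
module over the noetherian ring $\Gamma[\lambda]$, it is the cokernel of a map
\[ \sum_{i=0}^q\lambda^ih_i\colon G_1[\lambda]\to G_0[\lambda], \]
where $h_i\colon G_1\to G_0$ are maps of free $\Gamma$-modules of finite rank.
Put $V=G_0^{q+1}$ and $U=G_1\oplus G_0^q$. Write $[y]_i$ for an element $y\in G_0$
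placed in the $i$-th summand of $V$, for $0\le i\le q$. Define $f,g\colon U\to V$
by
\[ (f-\lambda g)(y',y_0,\dots,y_{q-1})
=\sum_{i=0}^q[h_iy']_i+\sum_{i=0}^{q-1}\bigl([y_i]_{i+1}-\lambda[y_i]_i\bigr). \]
In the cokernel of $f-\lambda g\colon U[\lambda]\to V[\lambda]$, the second sum
identifies $[y]_i$ with $\lambda^i[y]_0$. The first sum then imposes the relations
of $M$. Hence the cokernel is $M$, and
\[ M_{(t,n)}=\coker(f_t-ng_t). \]
Let $\MM^\sharp$ be the bimodule problem of the pencil $(\Lambda,f,g)$. Its
formation commutes with base change, so both claims follow from Theorem
\ref{thm:insert}.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{thm:main}
Let $m\ge1$ and let $I\subset C[\lambda_1,\dots,\lambda_m]$ be an ideal. There is
a $C$-algebra $A$, free of finite rank as a $C$-module, such that for every point
$t\colon C\to k$ the algebra $A_t$ has two simple modules and the following are
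equivalent:
\begin{enumerate}[label={(\alph*)}]
\item $A_t$ is $g$-tame.
\item $A_t$ is $E$-tame.
\item There is no $n\in\Z^m$ such that $I$ vanishes at $(t,n)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $C_j=C[\lambda_1,\dots,\lambda_j]$, and consider the bimodule problem
\[ \MM^m=\bigl(C_m,\ C_m,\ (C_m/I)^3\bigr) \]
over $C_m$. At a point where $I$ vanishes it becomes $(k,k,k^3)$, which is
neither $g$-tame nor $E$-tame. At any other point it becomes $(k,k,0)$, which has
both properties.

For $j=m,\dots,1$, apply Proposition \ref{prop:eliminate} to the variable
$\lambda_j$, and let $\MM^{j-1}=(\MM^j)^\sharp$ be the resulting free problem over
$C_{j-1}$. By induction, $\MM^0_t$ is $g$-tame if and only if $\MM^m_{(t,n)}$ is
$g$-tame for all $n\in\Z^m$, and the same holds for $E$-tameness. So
$A=A(\MM^0)$ is as required.
\end{proof}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following
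form \cite{Mat}. For every recursively enumerable set $D\subset\Z$ there is a
polynomial $p\in\Z[\lambda_1,\dots,\lambda_m]$ such that $D$ is the set of first
coordinates of the zeros of $p$ in $\Z^m$.

\begin{Cor}\label{cor:undecidable}
For every recursively enumerable set $D\subset\Z$ there is a $\Q[t]$-algebra $A$,
free of finite rank, whose complex fibres have two simple modules and satisfy
\[ A_t\text{ is $g$-tame}\iff A_t\text{ is $E$-tame}\iff t\notin D. \]
Consequently there is an integer $r$ such that no algorithm decides, from the
rational structure constants of an $r$-dimensional complex algebra with two simple
modules, whether it is $g$-tame, or whether it is $E$-tame.
\end{Cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $C=\Q[t]$ and $I=(t-\lambda_1,\,p)$. For the
second statement, choose $D$ non-recursive and fix a basis of $A$. The structure
constants of $A_n$ are the values at $n$ of finitely many fixed polynomials. An
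algorithm as in the statement would therefore decide membership in $D$.
\end{proof}

For $E$-tameness, no other sets of integers can occur in this way. Indeed, in a
free bimodule problem over $\Q[t]$, whether a given weight is tame at a given
integer is a computation of the rank of a matrix of linear forms. So the integers
at which the problem is not $E$-tame form a recursively enumerable set.

One can also eliminate the variable $t$ by Proposition \ref{prop:eliminate}. This
gives a \emph{single} algebra whose $g$-vector fan is dense in $\Delta_{2n+1}$ if
and only if $n\notin D$.

\subsection{Two examples}\label{sect:examples}

\begin{Cor}
There is a family $A_t$, $t\in\CC$, of $35$-dimensional algebras that is $g$-tame,
and $E$-tame, exactly for $t\notin\Z$. In particular, neither property is
Zariski open or constructible. Moreover, the size of the smallest weight
violating $E$-tameness is not bounded in terms of the dimension of the algebra.
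\end{Cor}

\begin{proof}
Take the pencil over $C=\Q[t]$ with $\Lambda=U=C$ and $V=C^3$, where $g$ is the
inclusion of the first coordinate and $f=tg$. By \eqref{eq:ranks}, the algebra
$A(\MM^\sharp)$ has rank $9+9+17=35$. At the point $t$, the cokernel of $f-ng$ has
dimension $3$ if $t=n$, and dimension $2$ otherwise. Now apply Theorem
\ref{thm:insert}. For $t=n\in\Z$, all weights that are not tame lie in
$\Delta_{2n+1}$, so their size tends to infinity with $|n|$.
\end{proof}

\begin{Cor}
There is a $\Z[\frac12]$-algebra $A$, free of finite rank, such that $A\otimes\CC$
is $g$-tame and $E$-tame, while $A\otimes\overline{\mathbb F}_\ell$ has neither
property for any odd prime $\ell$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $I=(2\lambda_1-1)$.
\end{proof}

\section{Phases of stable objects}\label{sect:phases}

\subsection{Density in an arc}
Let $A=A(\MM)$ for a bimodule problem over $k$. We identify $(a,b)\in\R^2$ with
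$a[P_1]-b[P_2]$ as before. For a module $X$, let $d_i=\dim\Hom(P_i,X)$ and put
\[ Z(X)=-d_1+\sqrt{-1}\,d_2. \]
By \cite{Bri}, this defines a stability condition on $D^b(\operatorname{mod}A)$
with heart $\operatorname{mod}A$, which we call the standard one. Let
$W(A)\subset[\frac12,1]$ be the closure of the set of phases of stable modules.

A non-zero module $X$ is $Z$-semistable if and only if it is semistable in the
sense of King \cite{Kin} for the weight $(d_2,d_1)$. This identifies the interval
$[\frac12,1]$ with the set of rays in $\R_{\ge0}^2$. The phases of stable modules
correspond to the rays that admit a non-zero semistable module.

We need the following theorem of Asai \cite{Asa}, which builds on \cite{BST}.
Consider the closure of the set of weights in $K_0(\proj A)_\R$ that admit a
non-zero semistable module. Its complement is the union of the interiors of the
maximal cones of the $g$-vector fan. Since every cone of the fan is a face of a
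two-dimensional one \cite{AIR}, it follows that $A$ is $g$-tame if and only if
$W(A)$ has empty interior. Corollary \ref{cor:undecidable} now gives:

\begin{Cor}
No algorithm decides, for a complex algebra $A=A(\MM)$ with rational structure
constants, whether the phases of stable objects for the standard stability
condition on $D^b(\operatorname{mod}A)$ are dense in an arc.
\end{Cor}

\subsection{Limit points of higher order}
The derived set of a closed subset of $\R$ is its set of limit points.

\begin{Prop}
For every $m\ge1$ there is a $g$-tame algebra $A$ with two simple modules such
that $W(A)$ is countable and its $m$-th derived set is a single point.
\end{Prop}

\begin{proof}
Let $\MM_0=(k,k,0)$. Given $\MM_j=(R,S,M)$, let $\MM_{j+1}$ be the problem of the
pencil with $\Lambda=R\times_kS$, $U=0$ and $V=M$. Define sets of rays by
$Y_0=\emptyset$ and
\[ Y_{j+1}=\{\text{the diagonal}\}\cup\bigcup_{d\text{ odd}}\iota_d(Y_j). \]
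By induction, $Y_j$ is a countable closed set of rational rays, and the derived
set of $Y_{j+1}$ is $Y_j$.

We claim that $Y_j$ is the complement of the $g$-vector fan of $A(\MM_j)$. By
Theorem \ref{thm:insert}, no non-zero lattice point on a ray of $Y_j$ is rigid, so
these rays do not lie in the fan. Every other ray of the quadrant lies in a cone
spanned by the sizes of two matrices $x,y$ with $E(x\oplus y,x\oplus y)=0$, and
hence in the fan. This is clear when the bimodule is zero. It follows in general
by induction from \eqref{eq:compare}, since the correspondence between normalized
matrices and their classes respects direct sums.

Let $A=A(\MM_m)$. By Asai's theorem, $W(A)$ consists of $Y_m$ and the
one-dimensional cones of the fan in the quadrant. The latter are isolated in
$W(A)$, as each of them is a face of two maximal cones \cite{AIR}. Every point of
$Y_m$ is a limit of them, because the fan is dense and does not contain that
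point. So the derived set of $W(A)$ is $Y_m$, and its $m$-th derived set is the
single ray $Y_1$.
\end{proof}

\begin{thebibliography}{AHIKM}

\bibitem[AHIKM]{AHIKM} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, Y.~Mizuno,
\emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2}, preprint, 2023.

\bibitem[AI]{AI} S.~Asai, O.~Iyama, \emph{Semistable torsion classes and canonical
decompositions in Grothendieck groups}, Proc. London Math. Soc. 129 (2024).

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, I.~Reiten, \emph{$\tau$-tilting theory},
Compos. Math. 150 (2014).

\bibitem[Asa]{Asa} S.~Asai, \emph{The wall-chamber structures of the real
Grothendieck groups}, Adv. Math. 381 (2021).

\bibitem[Ati]{Ati} M.~F.~Atiyah, \emph{Complex analytic connections in fibre
bundles}, Trans. Amer. Math. Soc. 85 (1957).

\bibitem[AY]{AY} T.~Aoki, T.~Yurikusa, \emph{Complete gentle and special biserial
algebras are $g$-tame}, J. Algebraic Combin. 57 (2023).

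\bibitem[BGR]{BGR} E.~D.~B{\o}rve, J.~F.~Grevstad, E.~S.~Rundsveen,
\emph{$\tau$-tilting finiteness and $g$-tameness: incidence algebras of posets and
concealed algebras}, preprint, 2024.

\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. 166 (2007).

\bibitem[BST]{BST} T.~Br\"ustle, D.~Smith, H.~Treffinger, \emph{Wall and chamber
structure for finite-dimensional algebras}, Adv. Math. 354 (2019).

\bibitem[CBH]{CBH} W.~Crawley-Boevey, M.~P.~Holland, \emph{Noncommutative
deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem[DF]{DF} H.~Derksen, J.~Fei, \emph{General presentations of algebras},
Adv. Math. 278 (2015).

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov, M.~Kontsevich,
\emph{Dynamical systems and categories}, Contemp. Math. 621 (2014).

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, G.~Jasso, \emph{$\tau$-tilting finite
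algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem[Dro]{Dro} Yu.~A.~Drozd, \emph{Tame and wild matrix problems}, in
Representation Theory II, Lecture Notes in Math. 832, Springer, 1980.

\bibitem[Gab]{Gab} P.~Gabriel, \emph{Finite representation type is open}, in
Representations of Algebras, Lecture Notes in Math. 488, Springer, 1975.

\bibitem[Gei]{Gei} C.~Geiss, \emph{On degenerations of tame and wild algebras},
Arch. Math. 64 (1995).

\bibitem[GLS]{GLS} C.~Geiss, D.~Labardini-Fragoso, J.~Schr\"oer, \emph{Schemes of
modules over gentle algebras and laminations of surfaces}, Selecta Math. 28 (2022).

\bibitem[Han]{Han} Y.~Han, \emph{Is tame open?}, J. Algebra 284 (2005).

\bibitem[HY]{HY} M.~Haerizadeh, T.~Yurikusa, \emph{Finite-dimensional Jacobian
algebras: finiteness and tameness}, preprint, 2025.

\bibitem[Kas]{Kas} S.~Kasjan, \emph{On the problem of axiomatization of tame
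representation type}, Fund. Math. 171 (2002).

\bibitem[Kin]{Kin} A.~D.~King, \emph{Moduli of representations of
finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[Mat]{Mat} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press,
1993.

\bibitem[PY]{PY} P.-G.~Plamondon, T.~Yurikusa, \emph{Tame algebras have dense
$g$-vector fans}, with an appendix by B.~Keller, Int. Math. Res. Not. (2023).

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative $\PP^1$-bundles over
commutative schemes}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem[Yur]{Yur} T.~Yurikusa, \emph{Density of $g$-vector cones from
triangulated surfaces}, Int. Math. Res. Not. (2020).

\end{thebibliography}

\end{document}
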